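# A short proof of the trace formula for Dirac–Schrödinger operators with operator potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fürst computed the trace of $\operatorname{tr}_{\mathbb C^r}(e^{-tD^*D}-e^{-tDD^*})$ for Dirac–Schrödinger operators $D$ on odd-dimensional Euclidean space whose potentials take values in unbounded operators. We give a short, self-contained proof of his theorem, including the trace-class assertion. It uses one algebraic identity, one estimate for products of heat operators, and a dilation of the potential. It also shows that one of the hypotheses can be dropped.

## 1. The theorem

Let $d\ge3$ be odd. Let $c^1,\dots,c^d$ be skew-adjoint $r\times r$ matrices with $c^jc^k+c^kc^j=-2\delta_{jk}$, and put
$$\gamma(v)=i\sum_j v_jc^j\quad(v\in\mathbb R^d),\qquad \kappa_c=\operatorname{tr}(c^1\cdots c^d).$$
Let $A_0$ be a self-adjoint operator in a separable Hilbert space $H$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\Lambda=\langle A_0\rangle$. Let $H_\beta$ be the Hilbert scale with norms $|v|_\beta=\|\Lambda^\beta v\|$. The norm of the Schatten class $\mathfrak S_p$ is $\|\cdot\|_p$.

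Fix $\alpha\ge1$ and $m>d(\alpha-1)$. A potential $A(x)=A_0+B(x)$, with $B(x)$ symmetric on $H_1$, is *admissible* if it satisfies the following two conditions.

**(A1)** For each $\beta\in[-m,m+1]$, the operators $B(x):H_{\beta+1}\to H_\beta$ are bounded and strongly $C^1$ in $x$, with uniformly bounded derivatives. For every $\eta>0$,
$$|B(x)v|_\beta\le\eta|v|_{\beta+1}+C_{\beta,\eta}|v|_\beta .$$

**(A2)** For each $\beta\in[\alpha-m,m+1]$ there are $C,\varepsilon>0$ such that
$$\|\Lambda^{\beta-\alpha}\,\partial_jB(x)\,\Lambda^{-\beta}\|_d\le C\langle x\rangle^{-1},\qquad \|\Lambda^{\beta-\alpha}\,(x\cdot\nabla B(x))\,\Lambda^{-\beta}\|_d\le C\langle x\rangle^{-\varepsilon}.$$

In $\mathcal H=L^2(\mathbb R^d;\mathbb C^r\otimes H)$ put $\Delta=-\sum_j\partial_j^2$ and $S=\Delta+A_0^2$. Define
$$D=i\sum_jc^j\partial_j+A\quad\text{on }\operatorname{Dom}S^{1/2}.$$
Let $\Sigma_k$ be the simplex of $k+1$ positive numbers with sum $1$, with Lebesgue measure of total mass $1/k!$. For fixed $t>0$ and $s=(s_1,\dots,s_d)\in\Sigma_{d-1}$, put
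$$K_A=\operatorname{tr}_{\mathbb C^r}\big(e^{-tD^*D}-e^{-tDD^*}\big),$$
$$\Omega_A(x,s)=\sum_{\sigma}\operatorname{sgn}(\sigma)\,\partial_{\sigma(1)}A(x)\,e^{-ts_1A(x)^2}\cdots\partial_{\sigma(d)}A(x)\,e^{-ts_dA(x)^2},$$
where $\sigma$ runs over the permutations of $\{1,\dots,d\}$. Thus $\Omega_A\,dx=\bigwedge_j\big(dA\,e^{-ts_jA^2}\big)$.

**Theorem.** *Let $A$ and $\tilde A$ be admissible and equal outside a compact set. Then $K_A$ is trace class in $L^2(\mathbb R^d;H)$, the function $\|\Omega_{\tilde A}(x,s)\|_1$ is integrable, and*
$$\operatorname{Tr}K_A=\frac2d\,(4\pi)^{-d/2}\,i^d\kappa_c\,t^{d/2}\int_{\Sigma_{d-1}}\int_{\mathbb R^d}\operatorname{tr}_H\Omega_{\tilde A}(x,s)\,dx\,ds. \tag{1}$$

### This contains Fürst's theorem

Theorem 6.5 of [F1] assumes Hypothesis 2.11 of that paper, which involves an integer $N$ with $2N>(d+1)(\alpha-1)$. Take $m=2N$. That hypothesis contains (A2) and the regularity required in (A1). It also says that the norm of $B(x)(A_0^2+z)^{-1/2}$ on $H_{-m}$ and on $H_{m+1}$ tends to $0$ as $z\to+\infty$, uniformly in $x$. Interpolation then gives the inequality in (A1).

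Immediately before his theorem, Fürst normalises the model operator to be a value $A(x_0)$. His conclusion is therefore (1) for
$$\tilde A=A_\phi=(1-\phi)A+\phi A(x_0),\qquad \phi\in C_c^\infty(\mathbb R^d;\mathbb R).$$
This potential clearly satisfies (A1). It satisfies (A2) because
$$\nabla A_\phi=(1-\phi)\nabla A-(\nabla\phi)(A-A(x_0)),$$
and integrating (A2) gives $\|\Lambda^{\beta-\alpha}(A(x)-A(x_0))\Lambda^{-\beta}\|_d\le C|x-x_0|$.

### Previous work

For matrix potentials the subject begins with Callias [C], whose argument was made rigorous by Gesztesy and Waurick [GW]. For $d=1$ and operator potentials, trace formulas were proved in [P], [GLMST], [CLPS] and [FK].

For $d\ge3$ the formula is due to Fürst [F1], and his is the only proof I know. It obtains the trace-class property from an expansion of resolvent powers and commutators with radial Clifford multiplication. It then approximates the potential in three successive stages and constructs operator-valued heat kernels with derivative estimates. Finally it passes to a boundary integral, freezes coefficients at infinity, and applies Stokes' theorem. The recent papers [K], on hyperbolic space, and [FK] adapt this method.

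### What is new

The contribution is the proof, which has three steps.

1. Clifford symmetry expresses $K_A$ exactly as an integral of products that contain each of the $d$ directional derivatives of $A$ once, in any constant orthonormal frame. Choosing one direction to be radial gives the trace-class property. There is no remainder term.
2. A single compression reduces the theorem to $\dim H<\infty$.
3. Dilating the potential changes the trace over a large ball only slightly. In the slowly varying limit, the identity of step 1 becomes (1).

No mollification is needed, and the only heat kernel used is the Gaussian. The statement is also slightly stronger than in [F1]. There it is further assumed that $B(Ry+x)-B(Ry)$ and $R\,(\nabla B(Ry+x)-\nabla B(Ry))$ tend strongly to zero as $R\to\infty$. We do not use this assumption.

Several ingredients are borrowed.

- The cancellation of low-order Clifford traces and the passage to a surface term go back to [C].
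- Distributing powers of $\Lambda$ along a product follows [F1]. A one-parameter Taylor remainder of order $d$ is used in [F2].
- Compression by projections commuting with $A_0$ is used in [GLMST] and [F1], and conjugation by weights is due to Combes and Thomas [CT].
- Deformation invariance of regularised indices, and its combination with scaling, appear in [BGGSS] and [GS]. The final limit is an elementary relative of Getzler's rescaling [G].

### Conventions

Replacing $A(x)$ by $\sqrt t\,A(\sqrt t\,x)$, and likewise $\tilde A$ and $A_0$, preserves admissibility and reduces both sides of (1) to the case $t=1$. **From now on $t=1$.**

We use the Kato–Rellich theorem, Duhamel's formula, and Hölder's inequality and complex interpolation for Schatten classes [S, Chapter 2]. We also use the following fact, which follows by finite-rank approximation:

$(*)$ If $G_n\to G$ strongly and $Z_n\to Z$ in $\mathfrak S_p$, where $p<\infty$, then $G_nZ_n\to GZ$ in $\mathfrak S_p$.

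Operator integrals are taken strongly. When the trace norm of the integrand has an integrable bound, the integral is trace class and commutes with the trace. We suppress the factor $\mathbb C^r$ in $\mathbb C^r\otimes H_\beta$.

## 2. An estimate for products of heat operators

Choose $\theta\in(0,1)$ so close to $1$ that $q=\alpha-\theta$ satisfies $dq\le m$. Choose $p\in(1,2-\theta)$ and put $\tau=(p+\theta)/2<1$. Define
$$|Y|_*=\max\big\{\|\Lambda^{\beta-\alpha}Y\Lambda^{-\beta}\|_d:\ \beta=\theta+jq,\ j=1-d,\dots,d\big\}.$$
These finitely many $\beta$ lie in $[\alpha-m,m+1]$. Hence there is $\varepsilon\in(0,1]$ such that both $A$ and $\tilde A$ satisfy
$$|\partial_jA(x)|_*\le C\langle x\rangle^{-1},\qquad |x\cdot\nabla A(x)|_*\le C\langle x\rangle^{-\varepsilon}. \tag{2}$$

A *perturbation* is a function $U(x):H_{b+2}\to H_b$, strongly continuous for all $|b|\le m$ and symmetric on $H_2$, such that for every $\eta>0$
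$$|U(x)v|_b\le\eta|v|_{b+2}+C_{b,\eta}|v|_b . \tag{3}$$
By Kato–Rellich, $S+U$ is then self-adjoint and bounded below on $\operatorname{Dom}S$.

An *insertion* is a function $Y(x):H_{b+1}\to H_b$, bounded and strongly continuous for all $|b|\le m$, such that $|Y(x)|_*$ is bounded.

Fix $0\le\psi\in C_c^\infty(\mathbb R^d)$ with $\int\psi=1$. For $a\in\mathbb R^d$ put
$$\psi_a(x)=\psi(x-a),\qquad w(x)=\langle x-a\rangle^4,\qquad [Y]_a=\big\|\,w^{-1}|Y|_*\big\|_{L^d(\mathbb R^d)}.$$
Note that a bound $|Y(x)|_*\le M\langle x-a\rangle^2$ implies $[Y]_a\le CM$.

**Lemma 1.** *Let $T_j=S+U_j$ with perturbations $U_0,\dots,U_d$, and let $Y_1,\dots,Y_d$ be insertions. Let $s_0\in[0,1]$ and $s_1,\dots,s_d\in(0,1]$, with $\max_j s_j\ge\delta>0$. Put*
$$X=e^{-s_0T_0}\,Y_1e^{-s_1T_1}\cdots Y_de^{-s_dT_d}.$$

*(a) We have*
$$\|\psi_aX\|_1\le C\prod_{j=1}^d s_j^{-\tau}\,[Y_j]_a .$$
*Apart from the fixed parameters, $C$ depends only on $\delta$ and the constants in (3).*

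*(b) Suppose that $U_j^n(x)\to U_j(x)$ strongly from $H_{b+2}$ to $H_b$ for all $x$ and $|b|\le m$, with uniform constants in (3). Suppose also that $[Y_j^n-Y_j]_a\to0$. Then $\operatorname{Tr}(\psi_aX^n)\to\operatorname{Tr}(\psi_aX)$.*

*Proof.* For $|b|\le m$ and $l=0,\dots,d$, let $J_{b,l}=w^{-l}\Lambda^b$, and let $\mathcal H_{b,l}$ be the Hilbert space with norm $\|J_{b,l}f\|$. Only finitely many values of $b$ will occur.

*Step 1: one heat operator.* Let $T=S+U$ and $J=J_{b,l}$. As a differential expression,
$$JTJ^{-1}=S+W,\qquad W=\Lambda^bU\Lambda^{-b}+w^{-l}[\Delta,w^l].$$
The last term has order one, with coefficients bounded uniformly in $a$. So (3) gives $\|Wf\|\le\eta\|Sf\|+C_\eta\|f\|$ for every $\eta>0$. Hence there is $r_0\ge1$ such that $\|W(S+z)^{-1}\|\le\frac12$ whenever $|z|\ge r_0$ and $|\arg z|\le3\pi/4$. For these $z$,
$$(S+W+z)^{-1}=(S+z)^{-1}\sum_{k\ge0}\big(-W(S+z)^{-1}\big)^k. \tag{4}$$
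Thus $T+z$ maps $J^{-1}\operatorname{Dom}S$ bijectively onto $\mathcal H_{b,l}$. All these domains lie in the one with $(b,l)=(-m,d)$, so the inverses are restrictions of a single operator. Consequently
$$e^{-sT}=\frac1{2\pi i}\int_{\Gamma_s}e^{sz}(T+z)^{-1}dz,\qquad \Gamma_s=\partial\{|z|\ge r_0/s,\ |\arg z|\le3\pi/4\},$$
with $\Gamma_s$ oriented upwards, acts consistently on all the spaces $\mathcal H_{b,l}$.

For $0\le\nu\le1$ we have $\|(S+1)^\nu(S+z)^{-1}\|\le C|z|^{\nu-1}$ on the contour. Therefore
$$\|(S+1)^\nu Je^{-sT}J^{-1}\|\le Cs^{-\nu}\qquad(0<s\le1). \tag{5}$$
Under the assumption of (b), $W^n(S+z)^{-1}$ converges strongly. By dominated convergence in (4) and in the contour integral, so do the operators in (5).

Taking $\nu=1$ shows that $e^{-sT}$ raises the index $b$ by up to $2$. By the semigroup law,
$$e^{-sT}:\mathcal H_{-m,l}\to\mathcal H_{m,l}\quad\text{is bounded uniformly for }\delta/2\le s\le1. \tag{6}$$

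*Step 2: one block.* Put $g=(1+\Delta)^{-p/2}$. We need the Kato–Seiler–Simon inequality [S, Theorem 4.1] for multiplication by an operator-valued function $M$:
$$\|Mg\|_d\le C\|M\|_{L^d(\mathbb R^d;\mathfrak S_d)}. \tag{7}$$
To prove it, we may assume by density that $M$ is a simple function with finite-rank values. Write $M=u|M|$ and consider $u|M|^{d\zeta/2}g^{d\zeta/2}$. On $\operatorname{Re}\zeta=0$ its operator norm is at most $1$. On $\operatorname{Re}\zeta=1$ its Hilbert–Schmidt norm is at most $C\|M\|_{L^d(\mathfrak S_d)}^{d/2}$, by Plancherel's theorem and $p>1$. Interpolating at $\zeta=2/d$ gives (7).

Now let $b=jq$ with $1-d\le j\le d$, and let $l<d$. Then
$$J_{b-q,l+1}\,Ye^{-sT}J_{b,l}^{-1}=\Big(w^{-1}\Lambda^{b+\theta-\alpha}Y\Lambda^{-b-\theta}\,g\Big)\Big(g^{-1}\Lambda^\theta J_{b,l}\,e^{-sT}J_{b,l}^{-1}\Big). \tag{8}$$
By (7), the first factor has $\mathfrak S_d$ norm at most $C[Y]_a$. By (5), the second has operator norm at most $Cs^{-\tau}$, because $g^{-1}\Lambda^\theta(S+1)^{-\tau}$ is bounded. So the *block* $Ye^{-sT}$ maps $\mathcal H_{b,l}$ to $\mathcal H_{b-q,l+1}$ with $\mathfrak S_d$ norm at most $Cs^{-\tau}[Y]_a$.

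*Step 3: the product.* Choose $k$ with $s_k\ge\delta$, and split $e^{-s_kT_k}$ into two equal halves. Read from right to left, $\psi_aX$ is the composition
$$\mathcal H_{0,0}\xrightarrow{\ d-k\text{ blocks}\ }\mathcal H_{-(d-k)q,\,d-k}\xrightarrow{\ e^{-s_kT_k/2}\ }\mathcal H_{kq,\,d-k}\xrightarrow{\ k\text{ blocks}\ }\mathcal H_{0,d}\longrightarrow\mathcal H_{0,0}.$$
The second arrow is bounded by (6), since $dq\le m$. The last arrow is $\psi_ae^{-s_0T_0}$, with $s_0$ halved if $k=0$. It is bounded by (5), because $\psi_aw^d$ is bounded uniformly in $a$. Hölder's inequality for the $d$ blocks proves (a).

We have written $\psi_aX=G_0Z_1G_1\cdots Z_dG_d$, where the $Z_j$ are the first factors in (8). In the situation of (b), the $G_j^n$ converge strongly and the $Z_j^n$ converge in $\mathfrak S_d$. Move $G_d^n$ to the front under the trace, and apply $(*)$ and Hölder's inequality. ∎

We shall also use the lemma for constant coefficients. If all $U_j$ and $Y_j$ are independent of $x$ and $\sum s_j=1$, then $X=e^{-\Delta}\otimes X^\circ$. Here $X^\circ$ is the same product on $\mathbb C^r\otimes H$ with $\Delta$ omitted. Hence
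$$\|\psi X\|_1=\|\psi e^{-\Delta}\|_1\,\|X^\circ\|_1,\qquad \operatorname{Tr}(\psi X)=(4\pi)^{-d/2}\operatorname{tr}X^\circ. \tag{9}$$

## 3. The trace-class property and reduction to matrices

For an orthonormal basis $e_1,\dots,e_d$ of $\mathbb R^d$ and $\lambda\in\mathbb R^d$, put
$$V_j=\gamma(e_j)\,\partial_{e_j}A,\qquad V=\sum_jV_j,\qquad L=\Delta+A^2,\qquad L_\lambda=L-\sum_j\lambda_jV_j .$$
The sum $V$ does not depend on the basis, and each $V_j$ is an insertion. By (A1) and the inequality $|v|_{b+1}\le\eta|v|_{b+2}+C_\eta|v|_b$, the function
$$L_\lambda-S=A_0B+BA_0+B^2-\sum_j\lambda_jV_j$$
is a perturbation. The constants in (3) are uniform in the basis and in $\lambda\in[-1,1]^d$.

Both $D$ and its formal adjoint map $\operatorname{Dom}S$ into $\operatorname{Dom}S^{1/2}$. Multiplying out shows that the symmetric operators $D^*D$ and $DD^*$ extend the self-adjoint operators $L-V$ and $L+V$. Therefore
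$$D^*D=L-V,\qquad DD^*=L+V.$$

**Lemma 2.** *For every orthonormal basis,*
$$K_A=2^{1-d}\sum_\sigma\int_{[-1,1]^d}\int_{\Sigma_d}\operatorname{tr}_{\mathbb C^r}\Big(e^{-s_0L_\lambda}V_{\sigma(1)}e^{-s_1L_\lambda}\cdots V_{\sigma(d)}e^{-s_dL_\lambda}\Big)\,ds\,d\lambda. \tag{10}$$

*Proof.* Let $f(\lambda)=\operatorname{tr}_{\mathbb C^r}e^{-L_\lambda}$. For $j\ne k$, conjugation by the constant unitary matrix $\gamma(e_j)\gamma(e_k)$ reverses the signs of $V_j$ and $V_k$. It fixes $L$ and the other $V_i$. So $f$ is unchanged when two coordinates of $\lambda$ change sign.

Consider the vertices of $[-1,1]^d$. At the $2^{d-1}$ vertices with $\prod\lambda_j=1$ we get $f(\lambda)=f(1,\dots,1)$. Since $d$ is odd, at the remaining vertices we get $f(\lambda)=f(-1,\dots,-1)$. Hence
$$2^{d-1}K_A=\sum_{\lambda\in\{\pm1\}^d}\lambda_1\cdots\lambda_d\,f(\lambda)=\int_{[-1,1]^d}\partial_{\lambda_1}\cdots\partial_{\lambda_d}f(\lambda)\,d\lambda .$$
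To justify and compute the derivative, put $Y=\sum\mu_jV_j$ and use Duhamel's expansion
$$e^{-L_{\lambda+\mu}}=\sum_{k\ge0}\int_{\Sigma_k}e^{-s_0L_\lambda}Ye^{-s_1L_\lambda}\cdots Ye^{-s_kL_\lambda}\,ds .$$
By (5), $\|Ye^{-sL_\lambda}\|\le C|\mu|s^{-1/2}$, so the $k$-th term has norm at most $C^{k+1}|\mu|^k/\Gamma(1+k/2)$. Thus $f$ is analytic, and the coefficient of $\mu_1\cdots\mu_d$ gives (10). ∎

### Both sides of (1) are well defined

Given $a$ with $|a|\ge1$, choose a positively oriented orthonormal basis with $e_1=a/|a|$. Then
$$|a|\,\partial_{e_1}A(x)=x\cdot\nabla A(x)+(a-x)\cdot\nabla A(x).$$
By (2) and Peetre's inequality $\langle x\rangle^{-1}\le\sqrt2\,\langle a\rangle^{-1}\langle x-a\rangle$,
$$[V_1]_a\le C\langle a\rangle^{-1-\varepsilon},\qquad [V_j]_a\le C\langle a\rangle^{-1}\quad(j\ge2).$$
For $|a|<1$ these bounds hold in any basis.

Each product in (10) contains each $V_j$ exactly once, and $\prod s_j^{-\tau}$ is integrable over the simplex. So Lemma 1(a) gives
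$$\|\psi_aK_A\|_1\le C\langle a\rangle^{-d-\varepsilon}. \tag{11}$$
Since $\int\psi_a\,da=1$, the operator $K_A$ is trace class, and
$$\operatorname{Tr}K_A=\int_{\mathbb R^d}k_A(a)\,da,\qquad\text{where } k_A(a):=\operatorname{Tr}(\psi_aK_A).$$

The expression $\Omega_A(a,s)$ is alternating in the directions of differentiation, so it can be computed in the same basis. Apply Lemma 1(a) and (9) with $s_0=0$ and the constant coefficients $U_j=A(a)^2-A_0^2$ and $Y_j=\partial_{e_{\sigma(j)}}A(a)$. By (2),
$$\|\Omega_A(a,s)\|_1\le C\langle a\rangle^{-d-\varepsilon}\prod_js_j^{-\tau}. \tag{12}$$
The same holds for $\tilde A$. This proves the first two assertions of the theorem.

### It suffices to prove (1) when $\dim H<\infty$

Replace $A_0$ by its integer part $\lfloor A_0\rfloor$, and add the difference to $B$. The difference is constant in $x$ and bounded on every $H_\beta$, and the new scale norms are equivalent to the old ones. So $A$ and $\tilde A$ are unchanged and remain admissible.

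Now $A_0$ has an orthonormal basis of eigenvectors. Hence there are finite-rank orthogonal projections $\Pi_n$ that commute with $A_0$ and tend strongly to $1$ on every $H_\beta$.

The potentials $A_n=A_0+\Pi_nB\Pi_n$ satisfy (A1) and (A2) with the same constants as $A$. The associated perturbations and insertions converge as required in Lemma 1(b). For the insertions this follows from $(*)$, its adjoint form, and dominated convergence. The bounds leading to (11) and (12) are uniform in $n$. So Lemma 1(b), together with (9), (10) and dominated convergence, gives
$$\operatorname{Tr}K_{A_n}\to\operatorname{Tr}K_A,\qquad \iint\operatorname{tr}_H\Omega_{\tilde A_n}\to\iint\operatorname{tr}_H\Omega_{\tilde A},$$
where $\tilde A_n$ is defined in the same way as $A_n$.

The potentials $A_n$ and $\tilde A_n$ agree outside a compact set. Each is the direct sum of a matrix potential on $\Pi_nH$ and a constant potential on its orthogonal complement. A constant potential contributes zero to both $K$ and $\Omega$. Therefore (1) for matrix potentials implies (1) in general.

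## 4. Matrix potentials

Let $\dim H<\infty$ and take $A_0=0$. Every bounded continuous matrix function is now an insertion. If it is Hermitian, it is also a perturbation, and the constants in (3) depend only on its supremum norm.

For $0<h\le1$ put
$$A^h(x)=\tilde A(hx).$$

**Lemma 3.** *There is a constant $C$ such that, for all $0<h\le1$ and $R\ge1$,*
$$\Big|\int_{|a|<R}\big(k_A(a)-k_{A^h}(a)\big)\,da\Big|\le C(hR)^{-\varepsilon}.$$

*Proof.* Put $E=A^h-A$ and $A_u=A+uE$ for $0\le u\le1$. In this proof $D$, $L$ and $V$ refer to $A_u$.

By (2),
$$|\tilde A(x)-\tilde A(hx)|\le C\int_h^1(v|x|)^{-\varepsilon}\,\frac{dv}v\le C|hx|^{-\varepsilon}.$$
Since $\tilde A$ is bounded and $A-\tilde A$ has compact support, $|E(x)|\le C\langle hx\rangle^{-\varepsilon}$. Also $|\nabla A^h(x)|\le Ch\langle hx\rangle^{-1}\le C\langle x\rangle^{-1}$. So $A_u$ and $V$ are bounded uniformly in $h$ and $u$, and Peetre's inequality gives
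$$[E]_a\le C\langle ha\rangle^{-\varepsilon},\qquad [V]_a\le C\langle a\rangle^{-1}. \tag{13}$$

Let $\chi=\int_{|a|<R}\psi_a\,da\in C_c^\infty(\mathbb R^d)$ and $F(u)=\operatorname{Tr}(\chi K_{A_u})$. It suffices to show that $|F'(u)|\le C(hR)^{-\varepsilon}$.

*Step 1: the derivative is a surface term.* Write $P_s=e^{-sD^*D}$ and $Q_s=e^{-sDD^*}$. By Lemma 1(a) with all $Y_j=1$, these operators become trace class when multiplied by a bounded function of compact support. Duhamel's formula gives
$$F'(u)=-\int_0^1\operatorname{Tr}\Big(\chi\big\{P_s(D^*E+ED)P_{1-s}-Q_s(DE+ED^*)Q_{1-s}\big\}\Big)\,ds .$$
To justify differentiating under the trace, apply Duhamel's formula to the difference quotient. The integrand consists of two heat operators separated by a bounded matrix function, which converges uniformly. Cut the heat operator with the longer time into $d$ equal factors, separated by insertions equal to $1$. Lemma 1 then gives convergence of the traces and the integrable bound $C\min(s,1-s)^{-\tau}$.

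Put $X_+=P_sEQ_{1-s}$ and $X_-=Q_sEP_{1-s}$. Since $Q_sD\subset DP_s$ and $P_sD^*\subset D^*Q_s$, the expression in braces is the closure of $[X_+,D]-[X_-,D^*]$. The operator
$$D\chi P_s=[D,\chi]P_s+(\chi Q_{s/2})(DP_{s/2})$$
is trace class. So cyclicity gives
$$\operatorname{Tr}\big(\chi P_sE\,\overline{Q_{1-s}D}\big)=\operatorname{Tr}\big(Q_{1-s}\,D\chi P_sE\big)=\operatorname{Tr}(D\chi X_+).$$
That is, $\operatorname{Tr}(\chi[X_+,D])=\operatorname{Tr}([D,\chi]X_+)$. The same holds for $X_-$ and $D^*$. Moreover
$$[D,\chi]=-[D^*,\chi]=\gamma(\nabla\chi),\qquad \nabla\chi=-\int_{|a|=R}\frac aR\,\psi_a\,da,$$
where $da$ on the sphere denotes surface measure. Therefore
$$F'(u)=\int_{|a|=R}\operatorname{Tr}\Big(\psi_a\big(g_a(1)+g_a(-1)\big)\Big)\,da, \tag{14}$$
where
$$g_a(\mu)=\operatorname{tr}_{\mathbb C^r}\Big(\gamma(a/R)\int_0^1e^{-s(L-\mu V)}\,E\,e^{-(1-s)(L+\mu V)}\,ds\Big).$$

*Step 2: the surface term is small.* By Duhamel's expansion, the $k$-th $\mu$-derivative of the last integral is a finite linear combination of integrals over $\Sigma_{k+1}$. Each integrand is a product of heat operators of $L\pm\mu V$, with one insertion $E$ and $k$ insertions $V$.

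At $\mu=0$ the heat operators act trivially on $\mathbb C^r$. So $g_a^{(k)}(0)$ involves only traces of products of $k+1$ of the matrices $c^j$. If $k+1$ is odd and less than $d$, such a product anticommutes with some $c^j$ that does not occur in it, and its trace is zero. Thus $g_a^{(k)}(0)=0$ for even $k<d-1$.

The odd-order terms cancel in $g_a(1)+g_a(-1)$, so Taylor's formula gives
$$g_a(1)+g_a(-1)=\frac1{(d-2)!}\int_{-1}^1(1-|\mu|)^{d-2}\,g_a^{(d-1)}(\mu)\,d\mu .$$
Every product on the right has exactly $d$ insertions. By Lemma 1(a) and (13), the integrand in (14) is bounded by
$$C\,[E]_a\,[V]_a^{d-1}\le C(hR)^{-\varepsilon}R^{1-d}.$$
Integration over the sphere completes the proof. ∎

**Lemma 4.** *The functions $y\mapsto h^{-d}k_{A^h}(y/h)$ are uniformly bounded. As $h\to0$ they converge pointwise to*
$$\omega(y)=\frac2d\,(4\pi)^{-d/2}\,i^d\kappa_c\int_{\Sigma_{d-1}}\operatorname{tr}_H\Omega_{\tilde A}(y,s)\,ds .$$

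*Proof.* By translation, $k_{A^h}(y/h)=k_{\tilde A(y+h\,\cdot)}(0)$. Apply (10) to the potential $x\mapsto\tilde A(y+hx)$ in the standard basis. Then
$$h^{-1}V_j(x)=ic^j(\partial_j\tilde A)(y+hx)\to ic^j\partial_j\tilde A(y),\qquad (L_\lambda-\Delta)(x)\to\tilde A(y)^2 .$$
Both limits are pointwise in $x$, and both functions are bounded uniformly in $x$, $y$, $h$ and $\lambda$. Lemma 1(a) gives the uniform bound.

By Lemma 1(b), (9) and dominated convergence, the limit is
$$2\,(4\pi)^{-d/2}\,i^d\kappa_c\sum_\sigma\operatorname{sgn}(\sigma)\int_{\Sigma_d}\operatorname{tr}_H\Big(e^{-s_0\tilde A^2}\,\partial_{\sigma(1)}\tilde A\,e^{-s_1\tilde A^2}\cdots\partial_{\sigma(d)}\tilde A\,e^{-s_d\tilde A^2}\Big)(y)\,ds .$$
Here we used that the cube has volume $2^d$ and that $\operatorname{tr}(c^{\sigma(1)}\cdots c^{\sigma(d)})=\operatorname{sgn}(\sigma)\kappa_c$.

Combine the first and last exponentials under the trace, and rename $s_0+s_d$ as $s_d$. The sum over $\sigma$ becomes
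$$\int_{\Sigma_{d-1}}s_d\,\operatorname{tr}_H\Omega_{\tilde A}(y,s)\,ds.$$
A cycle of odd length $d$ is an even permutation, so $\operatorname{tr}_H\Omega_{\tilde A}(y,s)$ is invariant under cyclic permutations of $s_1,\dots,s_d$. We may therefore replace the factor $s_d$ by the average $(s_1+\dots+s_d)/d=1/d$. ∎

**Proof of (1).** Fix $\rho\ge1$. Take $R=\rho/h$ in Lemma 3, and substitute $a=y/h$ in the second term:
$$\Big|\int_{|a|<\rho/h}k_A(a)\,da-\int_{|y|<\rho}h^{-d}k_{A^h}(y/h)\,dy\Big|\le C\rho^{-\varepsilon}.$$
Let $h\to0$. By (11) and Lemma 4,
$$\Big|\operatorname{Tr}K_A-\int_{|y|<\rho}\omega(y)\,dy\Big|\le C\rho^{-\varepsilon}.$$
Finally let $\rho\to\infty$, using (12). This proves (1) for matrix potentials and hence, by Section 3, for all admissible potentials. ∎
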